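\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\open}{\ddot{O}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jap}[1]{\langle #1\rangle}

\title[Width of Shape Resonances]{Width of Shape Resonances without Geometric Non-Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth {\it well in an island} potential, we express the width of the lowest shape resonance, to all orders in $h$, as a Laplace integral over a hypersurface of the island. Nothing is assumed on the shape of the set of minimal geodesics. When this set is non-degenerate, the expansion of Fujii\'e, Lahmar-Benbernou and Martinez is recovered. We also prove that no low-lying resonance is narrower than the first one, up to a constant factor, and we treat degenerate wells. Trapping in the sea is allowed, at the cost of a small set of values of $h$ which cannot be avoided. The proof replaces the continuation of WKB solutions across the caustic by a short evolution under the heat semigroup.
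\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the resonances of
$$
P=-h^2\Delta+V(x),\qquad x\in\R^n,
$$
when $V$ has a well at energy $E_0$, separated by a barrier (the {\it island}) from the rest of the classically allowed region (the {\it sea}). The eigenvalues of the well then turn into shape resonances $\rho_1,\rho_2,\dots$. Their widths $|\im\rho_j|$ are the decay rates of metastable states, and they are exponentially small.

\medskip
Upper bounds on the widths are classical \cite{CDKS,HS1}, and a lower bound $e^{-C/h}$ holds in great generality \cite{Bu}. Precise results are scarce when $n>1$. Helffer and Sj\"ostrand \cite[\S10]{HS1} determined the width of $\rho_1$ for globally analytic potentials. For smooth potentials, Fujii\'e, Lahmar-Benbernou and Martinez \cite[Theorem 2.3]{FLM} proved that
\begin{equation}\label{flm}
-\im\rho_1\sim h^{(1-n_\Gamma)/2}e^{-2S/h}\sum_{l\ge0}f_lh^l,\qquad f_0>0,
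\end{equation}
where $S$ is the Agmon distance from the well to the sea. They assume that the well is a non-degenerate minimum, that the sea is non-trapping, and that the minimal geodesics form a non-degenerate family with $n_\Gamma$ parameters. For the excited resonances they indicate an upper bound only. Dalla Venezia and Martinez \cite{DM} later obtained the exponential rate, without prefactor, at higher energies. They assume analyticity, finitely many minimal geodesics, and a condition on the resonant state.

\medskip
The purpose of this article is to remove or weaken each of the three hypotheses behind \eqref{flm}, and to reach the excited resonances. For an arbitrary set of minimal geodesics we obtain
$$
-\im\rho_1=h^{1-n/2}\int_\Sigma B(y;h)\,e^{-2\cA(y)/h}\,d\sigma(y).
$$
Here $\Sigma$ is a hypersurface around the well, $\cA(y)$ is the Agmon distance from the well to the sea through $y$, and $B$ is a classical symbol, elliptic where $\cA=S$ (Theorem \ref{main}). The prefactor need not behave like a power of $h$. For the $j$-th resonance, with no assumption of simplicity, we prove the optimal bounds
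$$
c\,|\im\rho_1|\le|\im\rho_j|\le Ch^{-m_j}|\im\rho_1|,
$$
where $m_j$ is the degree of excitation (Theorem \ref{excited}). Degenerate wells are the subject of Theorem \ref{degen}.

If the sea is non-trapping, these results hold for all small $h$. In general we only require that the trajectories starting from the ends of the minimal geodesics escape. The results then hold outside a small set of values of $h$. Examples show that neither the escape condition nor the exceptional set can be dropped.

\medskip
The method differs from that of \cite{HS1,FLM}, where the WKB solution is continued around a caustic. It has three parts.
\begin{enumerate}
\item The width is a quadratic form in the Cauchy data of a Dirichlet eigenfunction on $\Sigma$. Its kernel is the spectral density of the operator whose well has been filled.
\item The spectral density is unchanged by the heat semigroup, up to a scalar factor. In a suitable time, this semigroup turns a point mass on $\Sigma$ into an exponentially small multiple of a wave packet centered on the shore. The exponential factor is thus extracted exactly, and $C^\infty$ microlocal analysis is enough for what remains.
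\item The resulting kernel is real and of Gaussian type, so that the width is a real Laplace integral.
\end{enumerate}
The use of imaginary time is suggested by the ``bounce'' of Callan and Coleman \cite{CC}, and the heat semigroup was applied to double wells by Simon \cite{Si}. The description of widths by a tunneling operator on a section appears in the physics paper \cite{CW}. Polynomial lower bounds for excited double-well splittings go back to Martinez \cite{Ma1}. The idea of discarding few frequencies to tame trapping is that of \cite{LSW}.

\medskip
The results are stated in \S2. Point 1 is carried out in \S3, point 2 in \S4 and point 3 in \S5. Excited resonances are treated in \S6, degenerate wells in \S7, and examples in \S8.

\section{Assumptions and Main Results}

The first two assumptions are those of \cite{FLM}.
\begin{itemize}
\item[{\bf (A1)}] $V\in C^\infty(\R^n;\R)$ extends holomorphically to a set $\{|\im x|<\sigma_0|\re x|,\ |\re x|>R_0\}$, and is $\ord(|x|^{-\sigma_1})$ there, with $\sigma_0,\sigma_1>0$.
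\item[{\bf (A2)}] There are $E_0>0$, a bounded domain $\open$ with smooth boundary and $x_0\in\open$, such that $V=E_0$ on $\{x_0\}\cup\p\open$, $V>E_0$ on $\open\setminus\{x_0\}$, and $V''(x_0)>0$.
\end{itemize}
Resonances are the eigenvalues, counted with algebraic multiplicity, of the operator $P_\theta$ obtained by a complex distortion outside a large ball \cite{Hu}. Inside that ball, the resolvent of $P_\theta$ continues that of $P$ from $\im z>0$.

Let $d$ be the Agmon distance of the metric $(V-E_0)_+dx^2$, and set
$$
\varphi=d(x_0,\cdot),\quad D=d(\cdot,\p\open),\quad S=D(x_0),\quad \Gamma=\p\open\cap\overline{\{\varphi<S\}}.
$$
Some statements need only the following weak form of (A2).
\begin{itemize}
\item[{\bf (B2)}] (A2) holds without the condition on $V''$, and with $\{x_0\}$ replaced by a compact set $\mathcal U\subset\open$ that contains $x_0$ and has $d$-diameter zero.
\end{itemize}

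Let $p=\xi^2+V(x)$. Two further assumptions are made in \cite{FLM}. Assumption {\bf (A3)} is that every trajectory of $H_p$ in $p^{-1}(E_0)$ above $\R^n\setminus\open$ tends to infinity. Assumption {\bf (A4)} is that $\Gamma$ is a submanifold, of dimension $n_\Gamma$, along which the caustic of $\varphi$ has a contact of order exactly two with $\p\open$. We drop (A4), and we replace (A3) by the following consequence of it.
\begin{itemize}
\item[{\bf (B3)}] (i) $\nabla V\ne0$ on $\{V=E_0\}\setminus\open$.

\noindent(ii) For $y\in\Gamma$, $|\exp(tH_p)(y,0)|\to\infty$ as $t\to+\infty$.
\end{itemize}

We fill the well by fixing a real $w\in C_0^\infty(\{\varphi<S/100\})$ that is positive on the well, and setting
$$
W=w^2,\qquad\tilde P=P+W,\qquad\tilde R(z)=(\tilde P-z)^{-1}.
$$
We then fix $\delta\in(0,S/100)$ small enough, and set
$$
\Omega_\delta=\{x\in\open\,;\,D(x)>\delta\},\quad\Sigma=\p\Omega_\delta,\quad \cA=\varphi|_\Sigma+\delta,\quad\Gamma_\delta=\{\cA=S\}.
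$$
The hypersurface $\Sigma$ is smooth (see \S\ref{geom}), and $\nu$ denotes its outer unit normal. We have $\min\cA=S$, and $\Gamma_\delta$ is the set where the minimal geodesics cross $\Sigma$.

Let $P_D$ be the Dirichlet realization of $P$ on $\Omega_{\delta/2}$ (on $\Omega_\delta$ in Theorem \ref{degen}). Its eigenvalues $\lambda_1<\lambda_2\le\cdots$ satisfy $\lambda_j=E_0+\ord(h)$, because $0\le V-E_0\le C|x-x_0|^2$ in $\open$. We fix $J\ge1$ and call $\cH\subset(0,1]$ {\it admissible} if, for some $N$ and all small $h\in\cH$,
\begin{equation}\label{adm}
\|\jap x^{-1}\tilde R(\lambda_j+i0)\jap x^{-1}\|\le h^{-N},\qquad 1\le j\le J.
\end{equation}

\begin{thm}\label{exist}
Assume {\rm(A1), (B2)} and {\rm(B3)(i)}.
\begin{itemize}
\item[(a)] Under {\rm(A3)}, the whole interval $(0,1]$ is admissible.
\item[(b)] In general, for every $M$ there is an admissible $\cH$ such that $(0,h)\setminus\cH$ has measure $\ord(h^M)$.
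\item[(c)] For small $h$ in an admissible set, $P$ has resonances $\rho_1,\dots,\rho_J$, counted with multiplicity, with $|\rho_j-\lambda_j|\le e^{-S/h}$. Under {\rm(A2)} and {\rm(A3)}, they include all the resonances in $\{|z-E_0|\le Ch\}$ if $J$ is large enough.
\end{itemize}
\end{thm}

Under (A3), part (c) is well known \cite{HS1,NSZ,FLM}. From now on, $h$ tends to $0$ in an admissible set, and $\rho_j$ is any resonance within $e^{-S/h}$ of $\lambda_j$. Our main result is the following.

\begin{thm}\label{main}
Assume {\rm(A1), (A2)} and {\rm(B3)}. There is a real classical symbol $B\sim\sum_{l\ge0}h^lB_l$ on $\Sigma$, with $B_0\geq0$ everywhere and $B_0>0$ on $\Gamma_\delta$, such that
\begin{equation}\label{mainf}
-\im\rho_1=(1+\ord(h^\infty))\,h^{1-n/2}\int_\Sigma B(y;h)\,e^{-2\cA(y)/h}d\sigma(y).
\end{equation}
In particular,
\begin{equation}\label{twos}
|\im\rho_1|\asymp h^{1-n/2}\int_\Sigma e^{-2\cA/h}d\sigma,\qquad ch^{1/2}\le e^{2S/h}|\im\rho_1|\le Ch^{1-n/2}.
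\end{equation}
\end{thm}

\begin{rem}
Theorem \ref{main} contains \eqref{flm}. Indeed, (A4) says that the function $a(x')$ of \cite[\S4.1]{FLM} has a Hessian with kernel $T\Gamma$. Equivalently, for the flow of $\xi^2-V$, the outgoing manifold of $(x_0,0)$ and the flow-out of $\p\open\times\{0\}$ intersect cleanly. Over $\Gamma_\delta$ these manifolds are the graphs of $d\varphi$ and $-dD$. So $\cA$ is transversally non-degenerate along $\Gamma_\delta\simeq\Gamma$, and Laplace's method applies to \eqref{mainf}. For analytic $V$ under (A3), two-sided bounds on the prefactor of $\im\rho_1$ go back to \cite[\S10]{HS1}.
\end{rem}

Let $\mu_1^2,\dots,\mu_n^2$ be the eigenvalues of $\frac12V''(x_0)$, with $\mu_i>0$. Under (A2), $\lambda_j=E_0+h\epsilon_j+\ord(h^{3/2})$, where $\epsilon_j$ is a level of the harmonic oscillator. We set
$$
m_j=\max\Big\{|k|\,;\ k\in\N^n,\ \sum_i(2k_i+1)\mu_i=\epsilon_j\Big\}.
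$$

\begin{thm}\label{excited}
Assume {\rm(A1), (A2)} and {\rm(B3)}. For every $j\le J$,
\begin{equation}\label{exc}
c\,|\im\rho_1|\le|\im\rho_j|\le Ch^{-m_j}|\im\rho_1|.
\end{equation}
If $\lambda_j$ is separated from the other eigenvalues by some power of $h$, then \eqref{mainf} holds for $\rho_j$, with a symbol $B\sim h^{-m_j}\sum_{l\ge0}h^{l/2}B_l$ that need not be elliptic.
\end{thm}

In the last case, if (A4) also holds, $e^{2S/h}\im\rho_j$ has a complete expansion in powers of $h^{1/2}$, and \eqref{exc} shows that this expansion is not zero. Both bounds in \eqref{exc} are attained by excited resonances (see \S\ref{ex}).

For a degenerate well there is no WKB description of the ground state. The formula then involves the normalized ground state $u_1>0$ of $P_D$ on $\Omega_\delta$.

\begin{thm}\label{degen}
Assume {\rm(A1), (B2)} and {\rm(B3)}. Let $L$ and $\kappa=\kappa^{00}\geq0$ be the phase and the symbol of Proposition \ref{kernel}, which depend only on $V$ near $\p\open$. With $\epsilon=(\lambda_1-E_0)/h$,
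$$
-\im\rho_1=(1+\ord(h^\infty))\,h^{\frac{7-n}2}\iint_{\Sigma^2}\kappa(x,y,\epsilon;h)\,e^{-L(x,y)/h}\,\p_\nu u_1(x)\,\p_\nu u_1(y)\,d\sigma d\sigma .
$$
Moreover $h\ln|\im\rho_1|\to-2S$.
\end{thm}

One may hope that (B3) gives \eqref{mainf} for all small $h$. This is false, even for the exponential rate.

\begin{prop}\label{counter}
There are $V\in C_0^\infty(\R)$ satisfying {\rm(A1), (A2), (B3)}, and a sequence $h_k\to0$, along which no resonance satisfies both $|\rho-\lambda_1|\le e^{-S/h}$ and $|\im\rho|\le e^{-9S/(5h)}$.
\end{prop}

Condition (B3)(ii) cannot be dropped either (see \S\ref{lake}). We do not obtain a formula for the width when a trajectory from $\Gamma$ is trapped.

\section{Proof of Theorem \ref{exist} and a Formula for the Width}

In \S3 and \S4 we assume (A1), (B2) and (B3)(i). The letter $\lambda$ denotes a real number with $\lambda=E_0+\ord(h)$. Standard facts on wave front sets, defect measures and propagation are found in \cite{Zw}.

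\subsection{A Non-Trapping Reference Operator}
We use two known estimates. Suppose that a potential satisfies (A1), that $E_0$ is non-trapping for it, and let $R(z)$ be the resolvent. Then \cite{RT}
\begin{equation}\label{nt}
\|\jap x^{-1}R(\lambda\pm i0)\jap x^{-1}\|=\ord(h^{-1}).
\end{equation}
Moreover (\cite{Ma2}, \cite[\S3]{NSZ}), there is no resonance in $\{|z-E_0|\le3h|\ln h|\}$, and every cut-off resolvent is $\ord(h^{-N_0})$ in this disc, for some $N_0$. Under (A3) these results apply to $\tilde P$, which proves Theorem \ref{exist}(a).

Let $\chi\in C_0^\infty(\{|x|<2\})$ equal $1$ on the unit ball, and let $V_1=(1-\chi(x/r_0))V$. We take $r_0$ so large that $\open\subset\{|x|<r_0\}$ and $|V_1|+|x\cdot\nabla V_1|\le E_0/10$. Set $P_1=-h^2\Delta+V_1$ and $R_1(z)=(P_1-z)^{-1}$. On the trajectories of $P_1$ with energy near $E_0$,
\begin{equation}\label{virial}
\frac{d^2}{dt^2}|x|^2=8\xi^2-4x\cdot\nabla V_1\ge E_0,
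\end{equation}
so the two estimates apply to $P_1$. The function $V_c=\tilde P-P_1$ is supported in $\mathbb B=\{|x|\le2r_0\}$, and
\begin{equation}\label{resid}
\tilde R=R_1(1-V_c\tilde R)=R_1-R_1V_cR_1+R_1V_c\tilde RV_cR_1.
\end{equation}

\begin{lem}\label{outg}
Let $x\notin\mathbb B$ and $\pm x\cdot\xi\le0$. If a pseudodifferential operator $A$ is compactly supported and microlocalized close enough to $(x,\xi)$, then $\|AR_1(\lambda\pm i0)\one_{\mathbb B}\|=\ord(h^\infty)$.
\end{lem}

\begin{proof}
Off the energy surface this is ellipticity. On it, we take the upper sign. By \eqref{virial}, the backward trajectories from a neighborhood of $(x,\xi)$ avoid $\mathbb B$. Egorov's theorem gives $Ae^{-itP_1/h}\one_{\mathbb B}=\ord(h^\infty)$ for $t$ in any interval $[0,t_1]$. Since $R_1(z)=\frac ih\int_0^\infty e^{-it(P_1-z)/h}dt$, we get $AR_1(z)\one_{\mathbb B}=\ord(h^{t_1-1})$ for $\im z\ge h|\ln h|$, with $t_1$ arbitrary.

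The function $\ln\|AR_1(z)\one_{\mathbb B}\|$ is subharmonic in $\{|z-\lambda|\le2h|\ln h|\}$, and it is at most $C|\ln h|$ there. The previous bound holds on one third of the boundary circle. The mean value inequality gives the result.
\end{proof}

\begin{lem}\label{disc}
If $\cH$ is admissible, there is $N'$ such that, in the discs $\{|z-\lambda_j|\le2h^{N'}\}$, $j\le J$, the operator $\tilde P$ has no resonance and $\|\one_{\mathbb B}\tilde R(z)\one_{\mathbb B}\|\le h^{-N'}$. A bound of the form \eqref{adm} holds at all real points of these discs.
\end{lem}

\begin{proof}
At $z=\lambda_j$, the operator $1+V_cR_1(z)\one_{\mathbb B}$ has the inverse $1-V_c\tilde R(z)\one_{\mathbb B}=\ord(h^{-N})$. Its $z$-derivative is $\ord(h^{-N_0-1})$, by Cauchy's inequality. So it has an inverse $\ord(h^{-N})$ for $|z-\lambda_j|\le h^{N+N_0+2}$. Now use $\tilde R\one_{\mathbb B}=R_1\one_{\mathbb B}(1+V_cR_1\one_{\mathbb B})^{-1}$, together with \eqref{nt} and \eqref{resid}.
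\end{proof}

\subsection{Most Values of $h$ Are Admissible}
Let $P^\sharp=\tilde P+V_2(|x|)$, where $V_2$ is smooth and non-decreasing, vanishes on $[0,r_2]$, equals $2E_0$ near infinity, and has $V_2'=1$ where $|V_2-E_0|\le E_0/2$. For $r_2>2r_0+2$ large, $E_0$ is a regular value of the potential of $P^\sharp$, by (B3)(i). We show that Theorem \ref{exist}(b) holds with
$$
\cH=\{h\,;\ \dist(\lambda_j,\sigma(P^\sharp))\ge h^{M+n}\ \text{ for all } j\le J\}.
$$

There are $\ord(h^{-n})$ eigenvalues $\mu$ of $P^\sharp$ below $3E_0/2$. Each is a non-decreasing, locally Lipschitz function of $h$, and $\mu'=2h\|\nabla\phi\|^2$ almost everywhere, with $\phi$ a normalized eigenfunction. If $\mu=E_0+\ord(h)$, then $\|h\nabla\phi\|\ge c>0$. Otherwise a defect measure would be an invariant probability measure on the part of the energy surface where $\xi=0$, and this set contains no trajectory. So $\mu'\ge c/h$, whereas $0\le\lambda_j'\le2(\lambda_j-E_0)/h=\ord(1)$. Each pair $(\mu,\lambda_j)$ thus removes a set of measure $\ord(h_1^{M+n+1})$ from $[h_1,2h_1]$. Summing over the pairs and over dyadic intervals gives the bound on the measure.

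Now let $h\in\cH$ and $\lambda=\lambda_j$. Let $f$ be supported in $\mathbb B$ with $\|f\|\le1$, set $v=\tilde R(\lambda+i0)f$, and suppose that $X:=\|v\|_{L^2(\mathbb B)}\ge1$. Then $v=R_1(\lambda+i0)F$ with $F=f-V_cv=\ord(X)$. The operator $\im R_1(\lambda+i0)$ is non-negative, and
$$
\jap{\im R_1(\lambda+i0)F,F}=\im\jap{v,F}=\im\jap{v,f}\le X.
$$
By the Cauchy--Schwarz inequality and \eqref{nt},
$$
R_1(\lambda+i0)F-R_1(\lambda-i0)F=\ord\big((X/h)^{1/2}\big)\quad\text{in }L^2_{\rm loc}.
$$
At each point above $\R^n\setminus\mathbb B$, Lemma \ref{outg} shows that one of the two terms is microlocally $\ord(h^\infty X)$. Take $\chi_2\in C_0^\infty(\{|x|<2r_0+2\})$ equal to $1$ near $\mathbb B$. A microlocal partition of unity, with ellipticity at high frequencies, gives $\|[P,\chi_2]v\|\le C(X/h)^{1/2}+\ord(h^\infty)X$. Since $(P^\sharp-\lambda)\chi_2v=f+[P,\chi_2]v$, we obtain
$$
X\le h^{-M-n}\big(1+C(X/h)^{1/2}+\ord(h^\infty)X\big).
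$$
Hence $X=\ord(h^{-2M-2n-1})$, and \eqref{adm} follows from \eqref{nt} and \eqref{resid}.

\subsection{Location of the Resonances}
Set $\tau=e^{-S/h}$ and $\tilde R_D(z)=(P_D+W-z)^{-1}$. On $\overline{\Omega_{\delta/2}}$ we have $V+W-E_0\ge c>0$, so $\tilde R_D(z)$ is holomorphic and uniformly bounded for $z$ near $E_0$. The Agmon estimate with weight $0.99\varphi$, and elliptic regularity, give
\begin{equation}\label{agm}
\|\tilde R_D(z)w\phi\|_{H^2(\{D<3\delta\})}=\ord(\tau^{0.94})\|\phi\|,
\end{equation}
because $\varphi\ge0.97S$ where $D<3\delta$.

Let $\chi_1\in C_0^\infty(\Omega_\delta)$ equal $1$ on $\Omega_{2\delta}$, and set $Z=[P,\chi_1]\tilde R_Dw$. Then $\tilde Rw=\chi_1\tilde R_Dw-\tilde RZ$. Combining this identity with its transpose, we get, in the discs of Lemma \ref{disc},
\begin{equation}\label{diffres}
w\tilde Rw-w\tilde R_Dw=-w\tilde R_D\chi_1Z+{}^tZ\tilde RZ=\ord(\tau^{1.8}).
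\end{equation}

We have $P_\theta-z=(1-W(\tilde P_\theta-z)^{-1})(\tilde P_\theta-z)$. So the resonances in these discs are, with multiplicities, the points where $1-w\tilde R(z)w$ is not invertible. In the same way, $1-w\tilde R_D(z)w$ detects $\sigma(P_D)$, and its inverse is $1+w(P_D-z)^{-1}w$. By \eqref{diffres}, every resonance in these discs is within $\tau^{1.5}$ of $\sigma(P_D)$.

The components of the $\tau^{1.5}$-neighborhood of $\sigma(P_D)$ have diameter $\ord(h^{-n}\tau^{1.5})$ near $E_0$. By the operator Rouch\'e theorem \cite[Appendix C]{DZ}, those containing some $\lambda_j$, $j\le J$, contain as many resonances as eigenvalues. Under (A3), the argument works in the whole disc $\{|z-E_0|\le Ch\}$. This proves Theorem \ref{exist}(c).

\subsection{The Width as a Quadratic Form}
Let $\cK_\lambda=\im\tilde R(\lambda+i0)\ge0$. Its kernel $K_\lambda(x,y)$ is smooth, real and symmetric, and it is annihilated by $\tilde P-\lambda$ in each variable. To $v\in H^2(\Omega_\delta)$ we associate the distribution $g_v$ on $\R^n$ and the number $\cQ_\lambda(v)$ given by
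$$
g_v(\phi)=h^2\int_\Sigma(v\,\p_\nu\phi-\phi\,\p_\nu v)\,d\sigma,\qquad \cQ_\lambda(v)=\jap{\cK_\lambda g_v,g_v}\ge0.
$$

\begin{prop}\label{golden}
Let $\rho=\rho_j$ and $\lambda=\re\rho$. Let $\Pi$ be the spectral projector of $P_D$ on $[\lambda-\tau^{1/4},\lambda+\tau^{1/4}]$. There is $v\in\operatorname{Ran}\Pi$ with $\|v\|=1$ and
$$
-\im\rho=\cQ_\lambda(v)+\ord(\tau^{2.1}).
$$
\end{prop}

\begin{proof}
Take $\phi\ne0$ with $\phi=w\tilde R(\rho)w\phi$, and set $f=w\phi$ and $v_1=\tilde R_D(\lambda)f$. By \eqref{diffres} and $|\im\rho|\le\tau^{1.5}$, we have $wv_1=\phi+\ord(\tau^{1.5})\|\phi\|$. So we can normalize $\|v_1\|=1$, and then $\|\phi\|=\ord(1)$ and
$$
(P_D-\lambda)v_1=w(\phi-wv_1)=\ord(\tau^{1.5}).
$$
Hence $(1-\Pi)v_1=\ord(h^{-2}\tau^{1.25})$ in $H^2$.

Let $G(z)=\jap{\tilde R(z)f,f}$. The number $G(\rho)=\|\phi\|^2$ is real. The derivative of $\jap{\tilde R_D(z)f,f}$ at $\lambda$ is $\|v_1\|^2=1$. By \eqref{diffres} and Cauchy's inequality, $G'=1+\ord(\tau)$ between $\lambda$ and $\rho$. Taking the imaginary part of $G(\rho)-G(\lambda)$ gives
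$$
-\im\rho=(1+\ord(\tau))\jap{\cK_\lambda f,f}.
$$
Since $f=(\tilde P-\lambda)v_1$ is supported in $\Omega_\delta$, Green's formula gives $\cK_\lambda f=\cK_\lambda g_{v_1}$. Thus $\jap{\cK_\lambda f,f}=\cQ_\lambda(v_1)$.

The kernel $K_\lambda$ and its derivatives are polynomially bounded on compact sets, by Lemma \ref{disc} and ellipticity. The Cauchy data of $v_1$ on $\Sigma$ are $\ord(\tau^{0.94})$, by \eqref{agm}. The result follows with $v=\Pi v_1/\|\Pi v_1\|$.
\end{proof}

We also recall the Agmon bound for eigenfunctions \cite{HS2}. For every $\eta>0$, the Cauchy data of $v$ on any open set $\Sigma'\subset\Sigma$ satisfy
\begin{equation}\label{rough}
\|v\|_{L^2(\Sigma')}+\|\p_\nu v\|_{L^2(\Sigma')}=\ord\big(e^{-(\inf_{\Sigma'}\varphi-\eta)/h}\big).
\end{equation}

\section{The Spectral Density in the Island}

Set $U=V+W-E_0$ and $H=-h^2\Delta+U$. All the derivatives of $U$ are bounded. The action of a path is $\mathcal I(\gamma)=\int(\frac14|\dot\gamma|^2+U(\gamma))\,ds$, and its critical paths solve $\ddot\gamma=2\nabla U(\gamma)$.

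\subsection{Geometry near the Shore}\label{geom}
For $y\in\p\open$, let $\gamma_y$ be the critical path with $\gamma_y(0)=y$ and $\dot\gamma_y(0)=0$. It is even in $t$, and $\gamma_y(t)=y+t^2\nabla V(y)+\ord(t^4)$. So $(y,t^2)$ are smooth coordinates on a collar of $\p\open$ in the island. For $x=\gamma_y(t)$ with $t>0$, we write $\hat x=y$ and $T(x)=t$.

On this path $\frac14|\dot\gamma_y|^2=U$. By the first variation formula, the action from $\hat x$ to $x$ has gradient $\frac12\dot\gamma_y(t)$ with respect to $x$. So it solves the eikonal equation, and it equals $D(x)$. Therefore $\Sigma$ is smooth, $\nabla D=-\sqrt U\,\nu$ on $\Sigma$, and $x\mapsto\hat x$ is a diffeomorphism from $\Sigma$ to $\p\open$. If $x\in\Gamma_\delta$, then $\varphi\le S-D$ along the arc from $x$ to $\hat x$, so that $\hat x\in\Gamma$.

We call $x\in\Sigma$ {\it escaping} if $\exp(tH_p)(\hat x,0)$ tends to infinity as $t\to+\infty$, and hence also as $t\to-\infty$, by time reversal. This is an open condition, by \eqref{virial}. Under (B3)(ii), $\Gamma_\delta$ thus has a compact neighborhood $\Sigma_0$ made of escaping points.

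\subsection{The Heat Kernel}
Fix $t_0>0$ small. If $\gamma$ is a critical path on $[0,t]$ with $t\le t_0$, and $\xi$ is a path with $\xi(0)=0$, then Taylor's formula and $\int|\xi|^2\le t^2\int|\dot\xi|^2$ give
\begin{equation}\label{convex}
\mathcal I(\gamma+\xi)\ge\mathcal I(\gamma)+\tfrac12\dot\gamma(t)\cdot\xi(t)+\tfrac18\int_0^t|\dot\xi|^2ds.
\end{equation}
So the critical path from $x$ to $y$ in time $t$ is unique and minimizing. We denote its action by $A(t,x,y)$.

This path is $\gamma(t\sigma)=x+\sigma(y-x)+k(\sigma)$, where $k''=2t^2\nabla U(\gamma)$ and $k(0)=k(1)=0$. By the contraction principle, $k$ is smooth in $(t^2,x,y)$ with bounded derivatives. Hence $A-|x-y|^2/(4t)$ is smooth up to $t=0$, with bounded derivatives. Inserting $k=t^2\sigma(\sigma-1)\nabla U(x)+\ord(t^4)$ when $x=y$, we find
\begin{equation}\label{Adiag}
A(t,x,x)=tU(x)-\tfrac1{12}t^3|\nabla U(x)|^2+\ord(t^5).
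\end{equation}
We also have $\p_tA=U(\gamma)-\frac14|\dot\gamma|^2$, $\nabla_xA=-\frac12\dot\gamma(0)$ and $\nabla_yA=\frac12\dot\gamma(t)$.

The next lemma is classical (see \cite{AD}), and we recall its short proof.

\begin{lem}\label{heat}
For $0<t\le t_0$, the kernel of $e^{-tH/h}$ is
$$
p_t(x,y)=(4\pi ht)^{-n/2}e^{-A(t,x,y)/h}\,b(t,x,y;h),
$$
where $b>0$ is smooth in all variables up to $h=0$, with bounded derivatives.
\end{lem}

\begin{proof}
Let $\beta$ be the Brownian bridge of $\Delta$ from $0$ to $0$ on $[0,t]$. In the Feynman--Kac formula, shift the paths to $\gamma+\sqrt h\beta$ by the Cameron--Martin theorem. The terms linear in $\beta$ cancel because $\gamma$ is critical, and we get
$$
b=\mathbb E\exp\Big(-\int_0^t\!\!\int_0^1(1-r)\,U''\big(\gamma(s)+r\sqrt h\beta(s)\big)\beta(s)\cdot\beta(s)\,dr\,ds\Big).
$$
Rescale $\beta$ to a bridge $\beta_1$ on $[0,1]$. The exponent and each of its derivatives in $(t,x,y,\sqrt h)$ are polynomially bounded in $\sup|\beta_1|$. The exponent itself is at most $Ct^2\sup|\beta_1|^2$, whose exponential is square integrable for small $t$. So $b$ is smooth in $(t,x,y,\sqrt h)$. It is even in $\sqrt h$, since $-\beta$ has the law of $\beta$, and so it is smooth in $h$.
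\end{proof}

We take $\delta$ so small that $4T\le t_0$ on $\Sigma$. For $x\in\Sigma$, the arc from $x$ to $\hat x$ takes the time $T(x)$, has action $\delta$, and ends at rest. So \eqref{convex} gives the key inequality
\begin{equation}\label{key}
A(T(x),x,z)\ge\delta+c|z-\hat x|^2\quad(z\in\R^n),\qquad A(T(x),x,\hat x)=\delta.
\end{equation}

The path from $x$ to $\hat x$ and back has energy zero. Therefore
\begin{equation}\label{bounce}
A=2\delta,\quad\p_tA=0,\quad\p_{\nu_x}A=\p_{\nu_y}A=-\sqrt{U(x)}\qquad\text{at }(2T(x),x,x).
\end{equation}
At this point $\p_t^2A<0$, by \eqref{Adiag}, if $\delta$ is small. Hence, for $x,y\in\Sigma$ close to each other, $A(\cdot,x,y)$ has a non-degenerate local maximum $s_*(x,y)$ near $2T(x)$. We set
$$
L(x,y)=A(s_*(x,y),x,y),\qquad s_0=T(x)+T(y).
$$
The smooth function $s_*-s_0$ is symmetric and vanishes on the diagonal, so it is $\ord(|x-y|^2)$. Splitting a path at time $T(x)$ and using \eqref{key}, we get $A(s_0,x,y)\ge2\delta+c|\hat x-\hat y|^2$. Consequently,
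\begin{equation}\label{L}
L(x,y)=L(y,x),\qquad L(x,x)=2\delta,\qquad L(x,y)\ge2\delta+c|x-y|^2.
\end{equation}
We extend $L$ smoothly to $\Sigma\times\Sigma$, keeping these properties.

\subsection{Asymptotic Expansion}
For $\alpha,\beta\in\{0,1\}$, the superscript $\alpha\beta$ on a kernel means that $(h\p_{\nu_x})^\alpha(h\p_{\nu_y})^\beta$ has been applied to it.

\begin{prop}\label{kernel}
There are real classical symbols $\kappa^{\alpha\beta}(x,y,\epsilon;h)$ on $\Sigma^2\times\R$, supported near $x=y$, whose principal parts satisfy
$$
\kappa_0^{\alpha\beta}(x,x,\epsilon)=U(x)^{(\alpha+\beta)/2}\kappa_0^{00}(x,x,\epsilon)>0,
$$
with the following property. Let $\lambda=E_0+h\epsilon$ with $\epsilon=\ord(1)$, and suppose that the bound \eqref{adm} holds at $\lambda$. Then $K_\lambda^{\alpha\beta}=\ord(h^{-C}e^{-2\delta/h})$ on $\Sigma^2$. Moreover,
\begin{equation}\label{Kexp}
K^{\alpha\beta}_\lambda(x,y)=h^{-\frac{n+1}2}\kappa^{\alpha\beta}(x,y,\epsilon;h)\,e^{-L(x,y)/h}+\ord(h^\infty)e^{-2\delta/h},
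\end{equation}
uniformly for $x\in\Sigma$ and $y$ in a compact set of escaping points.
\end{prop}

\begin{proof}
{\it Step 1: transport to the shore.} Set
$$
G_x^\alpha(z)=e^{\delta/h}(h\p_{\nu_x})^\alpha p_t(x,z)\big|_{t=T(x)}.
$$
The spectral theorem gives $e^{-tH/h}\cK_\lambda=e^{-t\epsilon}\cK_\lambda$. Using this in each variable, we obtain the exact identity
\begin{equation}\label{exact}
K^{\alpha\beta}_\lambda(x,y)=e^{-2\delta/h}e^{\epsilon s_0}\jap{\cK_\lambda G_x^\alpha,G_y^\beta}.
\end{equation}
By Lemma \ref{heat} and \eqref{key}, $G_x^\alpha$ is real and $\ord(h^{-n/2}e^{-c|z-\hat x|^2/h})$. This proves the first bound.

Let us call {\it packet centered at} $X=(z_0,\zeta_0)$ a function
$$
h^{-n/2}q\big((z-z_0)/\sqrt h\big)\,e^{i\zeta_0\cdot(z-z_0)/h-\Theta(z-z_0)\cdot(z-z_0)/2h},
$$
where $\re\Theta>0$ and $q$ is a polynomial with bounded coefficients. By Taylor's formula, $G_x^\alpha$ is a packet centered at $(\hat x,0)$, modulo $\ord(h^\ell)$ in $\jap z^{-1}L^2$, for every $\ell$. We use the propagation theorem for coherent states \cite{Ha,CR}. It says that, for bounded $t$ and modulo $\ord(h^\ell)$, $e^{-itH/h}$ maps a packet centered at $X$ to a packet centered at $\Phi_t(X)$, whose matrix $\Theta$ does not depend on $\ell$. Here $\Phi_t$ is the flow of $\xi^2+U$. The weight $\jap z$ in the remainder is obtained from Duhamel's formula.

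The scalar product of packets centered at $X$ and $X'$ is $\ord(h^{-n/2}e^{-c|X-X'|^2/h})$. Also $\Phi_t(\hat x,0)=(\hat x,-t\nabla V(\hat x))+\ord(t^2)$. So, for a small fixed $t_1>0$ and $|t|\le t_1$,
\begin{equation}\label{gauss}
|\jap{e^{-itH/h}G_x^\alpha,G_y^\beta}|\le C_\ell h^{-n/2}e^{-c(t^2+|x-y|^2)/h}+C_\ell h^\ell,
\end{equation}
with $c$ independent of $\ell$.

\smallskip
{\it Step 2: only short times contribute.} With $G'=e^{-it_1(\tilde P-\lambda)/h}G_x^\alpha$, we have
$$
\tilde R(\lambda+i0)G^\alpha_x=\frac ih\int_0^{t_1}e^{-it(\tilde P-\lambda)/h}G_x^\alpha\,dt+\tilde R(\lambda+i0)G'.
$$
We claim that the last term has scalar product $\ord(h^\infty)$ with $G_y^\beta$. It suffices to check this along sequences $h\to0$ for which $x$ and $y$ converge, and we denote the limits by the same letters.

By \eqref{adm} we may cut $G'$ off to $\mathbb B$. Its wave front set is contained in $\{\Phi_{t_1}(\hat x,0)\}$. The function $u=\tilde R(\lambda+i0)G'$ is polynomially bounded and equals $R_1(\lambda+i0)(G'-V_cu)$. Since $y$ is escaping, the backward trajectory from $(\hat y,0)$ reaches a point $(z,\zeta)$ with $z\notin\mathbb B$ and $z\cdot\zeta\le0$. By Lemma \ref{outg}, this point is not in ${\rm WF}(u)$.

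This half-trajectory does not contain $\Phi_{t_1}(\hat x,0)$. Otherwise its momentum would vanish at two different times, and it would be periodic, by time reversal. Propagation of singularities then gives $(\hat y,0)\notin{\rm WF}(u)$, which proves the claim.

Since the $G_x^\alpha$ are real, $\jap{\cK_\lambda G_x^\alpha,G_y^\beta}=\im\jap{\tilde R(\lambda+i0)G_x^\alpha,G_y^\beta}$. Let $F(s)=e^{2\delta/h}p_s^{\alpha\beta}(x,y)$. This function is holomorphic for $\re s>0$, and $F(s_0+it)$ is the scalar product in \eqref{gauss}. We have proved that
\begin{equation}\label{contour}
e^{2\delta/h}K_\lambda^{\alpha\beta}(x,y)=\frac1{2ih}\int_{s_0-it_1}^{s_0+it_1}e^{\epsilon s}F(s)\,ds+\ord(h^\infty).
\end{equation}

\smallskip
{\it Step 3: complex times.} Fix $M\ge1$ and let $r=(Mh|\ln h|)^{1/2}$. Below, $c$ and $C$ do not depend on $M$. By \eqref{gauss} and \eqref{L}, up to errors $\ord(h^{cM-C})$ we may assume $|x-y|\le r$ and restrict \eqref{contour} to $|\im s|\le r$.

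Consider the disc $\{|s-s_*|\le4r\}$ and write $\sigma=\re s$. The semigroup property gives $|p_s^{\alpha\beta}(x,y)|^2\le p_\sigma^{\alpha\alpha}(x,x)\,p_\sigma^{\beta\beta}(y,y)$. By \eqref{bounce}, $A(\sigma,x,x)$ and $A(\sigma,y,y)$ are $2\delta+\ord(r^2)$. Hence $|F|\le h^{-CM}$ in the disc.

For real $s$, Lemma \ref{heat} gives $F(s)=h^{-n/2}e^{-(A(s,x,y)-2\delta)/h}\tilde b(s;h)$, with $\tilde b$ smooth. Let $F_\ell$ be the entire function obtained by replacing $A$ and $\tilde b$ by their Taylor polynomials of degree $\ell\ge2$ at $s_*$. For small $h$ we also have $|F_\ell|\le h^{-CM}$ in the disc. On its real diameter, $F-F_\ell=\ord(h^{-CM-1}r^{\ell+1})$. The two-constants theorem gives, with an absolute $\vartheta>0$,
$$
F-F_\ell=\ord\big(h^{-CM-1}r^{\vartheta(\ell+1)}\big)\quad\text{for }|s-s_*|\le2r.
$$
This is $\ord(h^M)$ if $\ell$ is large, so we may replace $F$ by $F_\ell$ in \eqref{contour}.

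\smallskip
{\it Step 4: Laplace's method.} At $s=s_*+it$, the phase of $F_\ell$ is $L-2\delta+\frac12|\p_s^2A|t^2+\ord(|t|^3)$. Since $s_*-s_0=\ord(r^2)$, we can move the contour to $s_*+i[-r,r]$ with an error $\ord(h^{cM-C})$. We then expand in the variable $t/\sqrt h$. The odd terms integrate to zero. The other terms have real coefficients, smooth in $(x,y,\epsilon)$, and each is independent of $\ell$ for $\ell$ large. This gives \eqref{Kexp} modulo $\ord(h^{cM-C})e^{-2\delta/h}$, and $M$ is arbitrary.

The leading coefficient is
$$
\kappa_0^{\alpha\beta}=\frac12(-\p_{\nu_x}A)^\alpha(-\p_{\nu_y}A)^\beta\,\frac{b(s_*,x,y;0)\,e^{\epsilon s_*}}{(4\pi s_*)^{n/2}}\Big(\frac{2\pi}{|\p_s^2A|}\Big)^{1/2},
$$
with $A$ taken at $(s_*,x,y)$. Its value on the diagonal follows from \eqref{bounce}. Finally we multiply the symbols by a non-negative cut-off equal to $1$ near the diagonal. This makes $\kappa^{00}\ge0$ for small $h$.
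\end{proof}

\section{Asymptotics of the Width}

In \S5 and \S6 we assume (A1), (A2) and (B3). We fix $j$, write $m=m_j$, and take $\lambda=E_0+h\epsilon$ and $v$ from Proposition \ref{golden}.

\subsection{WKB Form of the Eigenfunctions}
We use the following results of Helffer and Sj\"ostrand \cite[\S3, \S5 and \S6]{HS2}. See also \cite{DS}, and \cite{KS,LR} for the formal construction at a multiple level.

There is an open set $\omega\subset\Omega_{\delta/2}$ containing $x_0$ and $\Gamma_\delta$, on which $\varphi$ is smooth. The backward flow of $2\nabla\varphi$ preserves $\omega$ and tends to $x_0$ exponentially fast. If the level $\epsilon_j$ has multiplicity $r$, there are real amplitudes $a^1,\dots,a^r$ on $\omega$ and numbers $\epsilon^i=\epsilon_j+\ord(h^{1/2})$ with these properties.
\begin{itemize}
\item Both $h^{m/2}a^i$ and $\epsilon^i$ have expansions in non-negative powers of $h^{1/2}$.
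\item The pair $(a,\epsilon)=(a^i,\epsilon^i)$ solves the transport equation
\begin{equation}\label{transp}
2\nabla\varphi\cdot\nabla a+(\Delta\varphi-\epsilon)a=h\Delta a+\ord(h^\infty).
\end{equation}
\item After a cut-off, the functions $h^{-n/4}a^ie^{-\varphi/h}$ are orthonormal modulo $\ord(h^\infty)$. They differ by $\ord(h^\infty)e^{-\varphi/h}$ from their projections on the spectral subspace of $P_D$ associated with the $r$ eigenvalues $E_0+h\epsilon_j+o(h)$. This holds locally uniformly in $\omega$, with all derivatives.
\item For $j=1$ only integer powers of $h$ occur, and the leading amplitude is positive.
\end{itemize}
Expanding $v$ in the basis of these projections, we obtain, locally in $\omega$,
\begin{equation}\label{wkb}
v=h^{-n/4}\big(a+\ord(h^\infty)\big)e^{-\varphi/h},\qquad a=\sum_ic_ia^i,\quad c_i=\ord(1).
\end{equation}
Since $(P_D-\lambda)v=\ord(h^\infty)$, we have $c_i(\epsilon^i-\epsilon)=\ord(h^\infty)$. So $a$ solves \eqref{transp}. All its derivatives are $\ord(h^{-m/2})$.

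\subsection{Proof of Theorem \ref{main}}\label{pfmain}
We shrink $\Sigma_0$ so that it lies in $\omega$. By \eqref{rough} and Proposition \ref{kernel}, the pairs $(x,y)$ with $x$ or $y$ outside a fixed neighborhood of $\Gamma_\delta$ contribute $\ord(e^{-(2S+c)/h})$ to $\cQ_\lambda(v)$. Inserting \eqref{wkb} and \eqref{Kexp}, we get
\begin{equation}\label{double}
\cQ_\lambda(v)=h^{\frac32-n}\iint_{\Sigma^2}\mathfrak b(x,y;h)\,e^{-\Psi(x,y)/h}d\sigma d\sigma+\ord(h^\infty)e^{-2S/h},
\end{equation}
where $\Psi=\varphi(x)+\varphi(y)+L(x,y)$. Up to a non-negative cut-off equal to $1$ near the diagonal of $\Gamma_\delta$,
$$
\mathfrak b=\sum_{\alpha,\beta}\kappa^{\alpha\beta}(x,y)\,a_{(\alpha)}(x)\overline{a_{(\beta)}(y)},\qquad a_{(1)}=a,\quad a_{(0)}=a\,\p_\nu\varphi-h\p_\nu a.
$$
The function $\varphi+D$ is minimal at the points of $\Gamma_\delta$, so $\p_\nu\varphi=\sqrt U$ there. For $j=1$, the principal part of $\mathfrak b$ on the diagonal of $\Gamma_\delta$ is therefore $4U\kappa_0^{00}|a|^2>0$.

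Near the diagonal, we write $x=\exp_z\zeta$ and $y=\exp_z(-\zeta)$, with $z\in\Sigma$ and $\zeta\in T_z\Sigma$. Since $\Psi$ is symmetric, it is even in $\zeta$. So $\zeta=0$ is a critical point for {\it every} $z$, and the critical value is $2\cA(z)$. For $z\in\Gamma_\delta$, we have $\Psi\ge2S+c|\zeta|^2$ by \eqref{L}. Hence the Hessian in $\zeta$ is positive definite for $z$ near $\Gamma_\delta$.

Taking the cut-off with small support, we apply Laplace's method in $\zeta$, with $z$ as a parameter. With Proposition \ref{golden}, this gives
\begin{equation}\label{single}
-\im\rho_j=h^{1-n/2}\int_\Sigma B(z;h)e^{-2\cA(z)/h}d\sigma(z)+\ord(h^\infty)e^{-2S/h},
\end{equation}
with $B=\ord(h^{-m})$. For $j=1$, $B$ is a classical symbol, with $B_0\ge0$ and $B_0>0$ on $\Gamma_\delta$. Near a point $z_1\in\Gamma_\delta$ we have $\cA\le S+C|z-z_1|^2$, so
\begin{equation}\label{I}
ch^{\frac{n-1}2}e^{-2S/h}\le I(h):=\int_\Sigma e^{-2\cA/h}d\sigma\le Ce^{-2S/h}.
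\end{equation}
Thus the remainder in \eqref{single} is relatively $\ord(h^\infty)$, and Theorem \ref{main} follows.

\section{Excited Resonances}

The upper bound in \eqref{exc} follows from \eqref{single}. If $\lambda_j$ is separated from the other eigenvalues by a power of $h$, then $a$ can be taken to be one of the $a^i$, and $B$ has the stated expansion. To prove Theorem \ref{excited}, it remains to show that
\begin{equation}\label{goal}
\cQ_\lambda(v)\ge ch^{1-n/2}I(h).
\end{equation}
The difficulty is that $a$ may vanish on the minimal geodesics, and that the $c_i$ depend on $h$ in an unknown way. We measure $a$ at the scale $\sqrt h$, by
$$
\mathcal J_k(x)=h^{k/2}\sum_{|\alpha|=k}|\p^\alpha a(x)|,\qquad\mathcal J=\sum_{k\le m}\mathcal J_k.
$$
Note that $\mathcal J_k=\ord(h^{1/2})$ for $k>m$.

\subsection{A Lower Bound on the Amplitude}

\begin{lem}\label{jets}
On every compact subset of $\omega$, we have $\mathcal J\ge c>0$ for small $h$.
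\end{lem}

\begin{proof}
Let $x(t)$, $t\le0$, be the integral curve of $2\nabla\varphi$ ending at the given point, so that $|x(t)-x_0|\le Ce^{\mu t}$ for some $\mu>0$. Let $q(t)$ be the Taylor polynomial of degree $m$ of $Y\mapsto a(x(t)+\sqrt hY)$ at $Y=0$. Let $q_*$ be the corresponding polynomial at $x_0$.

We give polynomials the norm of $L^2(e^{-\varphi''(x_0)Y\cdot Y}dY)$. The operator
$$
\mathcal M=\Delta_Y-2\varphi''(x_0)Y\cdot\nabla_Y+\epsilon_j-\Delta\varphi(x_0)
$$
preserves the polynomials of degree at most $m$, and is self-adjoint for this norm. Writing \eqref{transp} at $x(t)+\sqrt hY$ and taking Taylor polynomials, we get
\begin{equation}\label{ode}
\dot q=\mathcal Mq+\ord(\theta(t))\|q\|+\ord(h^{1/2}),\qquad\theta(t)=e^{\mu t}+h^{1/2}.
\end{equation}
The condition $\|v\|=1$ gives $\|q_*\|=1+o(1)$. The computation leading to \eqref{ode}, made at the fixed point $x_0$, gives $\mathcal Mq_*=\ord(h^{1/2})$.

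Split $q=q_++q_-$ according to the non-negative and the negative eigenvalues of $\mathcal M$. At the time $t_1=-\frac{m+1}{2\mu}|\ln h|$, we have $q(t_1)-q_*=\ord(h^{-m/2}e^{\mu t_1})=o(1)$. Hence $\|q_+(t_1)\|=1+o(1)$ and $\|q_-(t_1)\|=o(1)$. As long as $\|q_-\|\le\|q_+\|$ and $\|q_+\|\ge\frac12$, equation \eqref{ode} gives, almost everywhere,
$$
\frac d{dt}\ln\|q_+\|\ge-C\theta,\qquad\frac d{dt}\frac{\|q_-\|}{\|q_+\|}\le C\theta .
$$
Fix $t_2<0$, independent of $h$, such that $Ce^{\mu t_2}/\mu\le\frac1{10}$. Then $C\int_{t_1}^{t_2}\theta\le\frac1{10}+o(1)$. So the two conditions persist up to $t_2$, and $\|q(t_2)\|\ge\frac12$. Gronwall's lemma on $[t_2,0]$ gives $\|q(t_2)\|\le C'(\|q(0)\|+h^{1/2})$, which proves the lemma.
\end{proof}

\subsection{Proof of the Lower Bound}
Let $\Sigma_1\subset\Sigma_0$ be a small neighborhood of $\Gamma_\delta$, and let $\mathcal R=\cK_\lambda g_v$. By \eqref{Kexp}, \eqref{L} and Schur's test, the kernel $K_\lambda$ defines an operator of norm $\ord(h^{-1}e^{-2\delta/h})$ on $L^2(\Sigma_1)$. Since $\cK_\lambda\ge0$, the Cauchy--Schwarz inequality gives
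\begin{equation}\label{CS}
\cQ_\lambda(v)\ge ch\,e^{2\delta/h}\|\mathcal R\|^2_{L^2(\Sigma_1)}.
\end{equation}

For $y\in\Gamma_\delta$, the function $x\mapsto\varphi(x)+L(x,y)$ on $\Sigma$ has a unique minimum, which is non-degenerate and located at $x=y$. For $y\in\Sigma_1$, it therefore has a non-degenerate minimum at a point $x(y)$, with value
$$
\psi(y)\le\varphi(y)+L(y,y)=\cA(y)+\delta.
$$
On $\Gamma_\delta$, the differential of $x(y)$ is $(\varphi''+L_{xx}'')^{-1}L''_{xx}$, so $x(y)$ is a local diffeomorphism. Laplace's method gives
$$
\mathcal R(y)=h^{-n/4}\tilde a(y)e^{-\psi(y)/h}+\ord(h^\infty)e^{-(S+\delta)/h},\qquad \tilde a(y)\sim\sum_{l\ge0}h^l(D_la)(x(y)).
$$
Here $D_l$ is a differential operator on $\R^n$ of order at most $2l$. The operator $D_0$ is the multiplication by a positive multiple of $\kappa_0^{10}+\kappa_0^{00}\p_\nu\varphi$, which is positive on $\Sigma_1$.

Define $\tilde{\mathcal J}_k$ from $\tilde a$ in the same way as $\mathcal J_k$, using local coordinates on $\Sigma$. We claim that, for $k\le m$,
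\begin{equation}\label{tri}
\mathcal J_k\le C\Big(\tilde{\mathcal J}_k+\sum_{k<i\le m}\mathcal J_i+h^{1/2}(\mathcal J+1)\Big),
\end{equation}
where $\tilde{\mathcal J}_k$ is taken at $y$ and the other quantities at $x(y)$.

To see this, differentiate the expansion of $\tilde a$ $k$ times and multiply by $h^{k/2}$. The term $l=0$ controls the tangential derivatives of $a$ of order $k$. Every other term is $\ord(h^{l+(k-i)/2}\mathcal J_i)$, with $i\le k+2l$ and $(l,i)\ne(0,k)$, and so it is bounded by the last two terms of \eqref{tri}. For the normal derivatives, note that $\p_\nu\varphi\ne0$. So \eqref{transp} replaces one normal derivative by a tangential one, at the cost of $\ord(h^{1/2})(\mathcal J+1)$. This proves \eqref{tri}.

By descending induction on $k$ and Lemma \ref{jets}, we obtain $\sum_{k\le m}\tilde{\mathcal J}_k\ge c$ on $\Sigma_1$. Thus, on the unit ball, $Y\mapsto\tilde a(y+\sqrt hY)$ differs by $\ord(h^{1/2})$ from a polynomial of degree at most $m$ whose norm is at least $c$. Consider the half-ball $\{|Y|\le1,\ Y\cdot\nabla\psi(y)\le0\}$. By the equivalence of norms on polynomials, the mean of $|\tilde a|^2$ on it is bounded from below. Moreover $\psi\le\psi(y)+Ch$ on it. Hence, for $y$ in a smaller neighborhood $\Sigma_2$ of $\Gamma_\delta$,
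$$
e^{-2\psi(y)/h}\le Ch^{-\frac{n-1}2}\int_{|y'-y|\le C\sqrt h}|\tilde a(y')|^2e^{-2\psi(y')/h}d\sigma(y').
$$
(If $n=1$, then $\Sigma$ is finite and this inequality is immediate.) Integrating over $\Sigma_2$ and using $\psi\le\cA+\delta$ and \eqref{I}, we get
$$
\|\mathcal R\|^2_{L^2(\Sigma_1)}\ge ch^{-n/2}e^{-2\delta/h}I(h).
$$
Together with \eqref{CS}, this proves \eqref{goal} and Theorem \ref{excited}.

\section{Degenerate Wells}

We prove Theorem \ref{degen}. Here $P_D$ acts on $\Omega_\delta$, and the positivity of $u_1$ replaces the WKB expansion.

\begin{lem}\label{pos}
We have $\lambda_2-\lambda_1=e^{-o(1)/h}$ and $\|\p_\nu u_1\|_{L^1(\Sigma)}=e^{-(S-\delta+o(1))/h}$.
\end{lem}

\begin{proof}
Let $x_h\to x\in\Omega_\delta$. By Harnack's inequality, a subsequence of $u_1(x_h+hY)/u_1(x_h)$ converges in $C^1_{\rm loc}$ to a positive solution of $\Delta g=(V(x)-E_0)g$ on $\R^n$. Such a solution is an integral, against a positive measure, of exponentials $e^{\xi\cdot Y}$ with $\xi^2=V(x)-E_0$. Therefore, locally uniformly in $\Omega_\delta$,
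\begin{equation}\label{grad}
h|\nabla\ln u_1|\le\sqrt{V-E_0}+o(1).
\end{equation}
By Agmon's estimate, the mass of $u_1$ concentrates on $\mathcal U$. So $u_1\ge c$ at some points tending to $\mathcal U$. We integrate \eqref{grad} along nearly minimal paths and use that $\mathcal U$ has diameter zero. This gives $u_1\ge e^{-(\varphi+o(1))/h}$, locally uniformly in $\{\varphi<S-\delta\}$.

Let $\mathcal N$ be a smooth connected neighborhood of $\mathcal U$ on which $\varphi\le\eta$, and let $u_2$ be a normalized second eigenfunction. We have
$$
\lambda_2-\lambda_1=h^2\int|\nabla(u_2/u_1)|^2u_1^2\,dx.
$$
Poincar\'e's inequality on $\mathcal N$ gives a constant $t$ with $\|u_2-tu_1\|^2_{L^2(\mathcal N)}\le e^{3\eta/h}(\lambda_2-\lambda_1)$. The left-hand side is at least $1-o(1)$, since $u_1$ and $u_2$ are orthogonal and concentrate in $\mathcal N$. As $\eta$ is arbitrary, this proves the first statement.

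The upper bound on $\p_\nu u_1$ follows from \eqref{rough}. For the lower bound, fix a small $r>0$. Let $y\in\Sigma$ be within $r$ of a point of $\Gamma_\delta$, and set $y'=y-r\nu(y)$. By \eqref{grad} and the lower bound above, $u_1\ge e^{-(S-\delta+Cr)/h}$ on $\{|x-y'|\le r/2\}$. For $C_1$ large and independent of $r$, the function $e^{-C_1|x-y'|/h}-e^{-C_1r/h}$ is a subsolution of $P-\lambda_1$ in $\{r/2<|x-y'|<r\}$, where $V>\lambda_1$. The maximum principle gives $|\p_\nu u_1(y)|\ge e^{-(S-\delta+C'r)/h}$. Since $r$ is arbitrary, the lemma follows.
\end{proof}

By the lemma, $\rho_1$ is unique and the projector $\Pi$ has rank one. So Proposition \ref{golden} holds with $v=u_1$. Since $u_1$ vanishes on $\Sigma$, we have, with $f=-\p_\nu u_1\ge0$,
$$
\cQ_\lambda(u_1)=h^4\iint_{\Sigma^2}K_\lambda(x,y)f(x)f(y)\,d\sigma d\sigma.
$$
We replace $K_\lambda$ by the main term of \eqref{Kexp}. By \eqref{rough}, which handles the points $y\notin\Sigma_0$, the error is
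$$
\ord(h^\infty)e^{-2\delta/h}\|f\|_{L^1}^2+\ord(e^{-(2S+c)/h}).
$$
The main kernel is non-negative, and it is at least $ce^{-2\delta/h}$ for $|x-y|\le\sqrt h$. Divide $\Sigma$ into $\ord(h^{-(n-1)/2})$ pieces of diameter at most $\sqrt h$. The Cauchy--Schwarz inequality shows that the main term lies between $h^{C}e^{-2\delta/h}\|f\|_{L^1}^2$ and $h^{-C}e^{-2\delta/h}\|f\|_{L^1}^2$. By Lemma \ref{pos}, it is $e^{-(2S+o(1))/h}$, and all the errors are relatively $\ord(h^\infty)$. Since $\lambda-\lambda_1=\ord(\tau)$, Theorem \ref{degen} follows.

\section{Examples}

\subsection{Prefactors}\label{ex}
Let $n\ge2$. Let $V_0(|x|)\in C_0^\infty(\R^n)$ satisfy (A2) with $x_0=0$ and $\open=\{|x|<1\}$, and suppose that $V_0'(1)<0$ and $V_0'\le0$ on $[1,\infty)$. Take $0\le\chi\in C_0^\infty((0,1))$, not identically zero, and $q\in C^\infty(\mathbb S^{n-1})$ with $\min q=0$. The potential
$$
V(x)=V_0(|x|)+\chi(|x|)\,q(x/|x|)
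$$
satisfies (A1)--(A3), and $\Sigma$ is a sphere $\{|x|=r\}$. We claim that $\cA(r\theta)-S\asymp q(\theta)$.

The radial path gives the upper bound. For the lower bound, fix an interval $[r_1,r_2]$ on which $\chi>0$. Consider a path from $0$ to $r\theta$, and let $\ell$ be its angular length after it last leaves $\{|x|=r_1\}$. Its Agmon length exceeds $S-\delta$ by at least $c\min(\ell,1)^2$, and also by at least $c\inf\{q(\theta')\,;\,|\theta'-\theta|\le\ell\}$. Since $q\ge0$ is smooth, $q(\theta)\le2q(\theta')+C|\theta-\theta'|^2$. The claim follows.

By \eqref{twos}, the prefactor $e^{2S/h}|\im\rho_1|$ has the following orders.
\begin{itemize}
\item It is $\asymp h^{1-n/2}$ if $q=0$, and $\asymp h^{1/2}$ if $q$ has a single, non-degenerate zero.
\item For $n=2$, if $q$ has a single zero near which $q=\theta^{2k}$ or $q=e^{-1/\theta^2}$, it is $\asymp h^{1/(2k)}$ or $\asymp|\ln h|^{-1/2}$ respectively.
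\item For $n=3$ and $q=\theta_1^2\theta_2^2$, it is $\asymp|\ln h|$.
\end{itemize}
So the bounds in \eqref{twos} are sharp, and no expansion of the form \eqref{flm} holds in general.

The bounds \eqref{exc} are sharp too. For $n=1$, the leading coefficient of $h^{m_j/2}a$ vanishes only at $x_0$, so \eqref{double} gives $|\im\rho_j|\asymp h^{-m_j}|\im\rho_1|$. For $n\ge2$, suppose that $V$ is even in $x_n$, and that $\cA$ has a single minimum, which is non-degenerate and lies in $\{x_n=0\}$. Suppose also that the lowest odd level is simple. Its amplitude is $\ord(h^{-1/2}|x_n|)$, so \eqref{double} and \eqref{exc} give $|\im\rho_j|\asymp|\im\rho_1|$.

\subsection{The Escape Condition}\label{lake}
Assume (A1), (A2) and (B3)(i), and suppose that $\Gamma$ meets only bounded components of $\{V\le E_0\}\setminus\open$. Take $\chi_3\in C_0^\infty$ equal to $1$ near these components, with $\nabla\chi_3$ supported in $\{U>0\}$. The function $g=\cK_\lambda G_x^\alpha$ is polynomially bounded and solves $(\tilde P-\lambda)g=0$. By Agmon's estimate, $[P,\chi_3]g$ is exponentially small. Hence so is $\chi_3g=\tilde R(\lambda+i0)[P,\chi_3]g$, for admissible $h$.

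By \eqref{exact}, $K_\lambda^{\alpha\beta}(x,y)=\ord(e^{-(2\delta+c)/h})$ for $y$ near $\Gamma_\delta$. Proposition \ref{golden} and \eqref{rough} then give $\im\rho_1=\ord(e^{-(2S+c')/h})$ with $c'>0$. So Theorem \ref{main} is false without (B3)(ii).

\subsection{Proof of Proposition \ref{counter}}
Choose $V\in C_0^\infty(\R)$ with
$$
\{V\ge E_0\}=[a_1,a_2]\cup[a_3,a_4],\qquad a_2<a_3<x_0<a_4,
$$
such that $V'(a_i)\ne0$, $V>E_0$ on $(a_1,a_2)$, and (A2) holds with $\open=(a_3,a_4)$. We arrange that
$$
d(x_0,a_4)=S,\qquad d(a_3,x_0)=1.1S,\qquad d(a_1,a_2)=0.3S.
$$
Then $\Gamma=\{a_4\}$, and (B3) holds. Fix $b\in(a_1,a_2)$ with $d(a_1,b)=0.01S$.

We use an elementary growth estimate. If $(P-z)u=0$ with $z=E_0+\ord(h)$, then $|u|+|hu'|$ changes by a factor at most $e^{(d(x,y)+o(1))/h}$ between two points $x,y$ of a compact set. To see this, apply Gronwall's lemma to $|hu'|^2+(|V-E_0|+\eta)|u|^2$ and let $\eta\to0$.

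Let $\phi$ solve $(P-\lambda_1)\phi=0$ with $\phi(x_0)=0$ and $\phi'(x_0)=1$. By Sturm comparison in $(a_2,a_3)$, the number of zeros of $\phi$ in $(b,x_0)$ tends to infinity as $h\to0$. This number can change only when $\phi(b)=0$. So $\phi(b)=0$ along some sequence $h_k\to0$, to which we restrict ourselves. The growth estimate gives $|\phi(x)|\le e^{(d(x,x_0)+o(1))/h}$. Agmon's estimate on $[b,a_2]$ then gives $|\phi'(b)|\le\tau^{-0.81-o(1)}$.

Suppose that a resonance $\rho$ satisfies $|\rho-\lambda_1|\le\tau$ and $|\im\rho|\le\tau^{1.8}$. Let $u$ be its resonant state, normalized on an interval $[-r,r]$ containing the support of $V$. Outside this interval $u=c_\pm e^{\pm i\sqrt\rho\,x/h}$, and Green's formula reads
$$
-\im\rho=h\re\sqrt\rho\,\big(|u(r)|^2+|u(-r)|^2\big).
$$
So the Cauchy data of $u$ at $\pm r$ are at most $\tau^{0.9-o(1)}$. The growth estimate gives
$$
|u(b)|\le\tau^{0.89-o(1)},\qquad|u\phi|\le\tau^{-0.5-o(1)}\ \text{ on }[b,x_0].
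$$
It also shows that $u$ and $u'$ are exponentially small on $[-r,r]\setminus\Omega_{2\delta}$. Hence $\chi_1u$ is an exponentially accurate quasimode of $P_D$, and it is exponentially close in $H^2$ to a normalized ground state. By \eqref{wkb}, $|u(x_0)|\ge1$ for small $h$. On the other hand, Green's formula on $[b,x_0]$ gives
$$
u(x_0)=u(b)\phi'(b)+h^{-2}(\rho-\lambda_1)\int_b^{x_0}u\phi\,dx=\ord(\tau^{0.07}).
$$
This is a contradiction, and the proposition is proved.

\end{document}
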